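\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\trd}{\mathrm{trdeg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Isosceles triangles and Vitali sets\footnote{2020 AMS subject classification 03E25, 03E35, 05C15, 14P20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is consistent with ZF+DC that there is no Vitali set while every Euclidean space is a countable union of sets containing no isosceles triangle. No large cardinal is needed. In particular, this answers Zapletal's question whether a countable coloring of equilateral triangles in dimension three or higher yields a Vitali set.
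\end{abstract}

\section{Introduction}

Ceder \cite{ceder} colored the plane with countably many colors so that no equilateral triangle is monochromatic. Schmerl did the same in all dimensions \cite{schmerl:triangle}, and then answered a question of Erd\H os by excluding all isosceles triangles \cite{schmerl:partitions}. His coloring starts from a transcendence basis of $\R$, and such a basis provides a Vitali set. Does the coloring itself provide one?

Zapletal showed in ZF+DC that the answer is negative for algebraic graphs without perfect cliques \cite{z:ngraphs}. He proved the same for a class of linear ternary hypergraphs which includes equilateral triangles in the plane \cite{z:vitali}. Both results use an inaccessible cardinal. In \cite{z:vitali} he singled out equilateral triangles in $\R^3$ as the simplest open case. In \cite[Question 1.2]{z:equilateral} he asked, for each $d\geq 3$, whether countable chromatic number of equilateral triangles in $\R^d$ implies that a Vitali set exists. That paper colors these triangles without adding discontinuous homomorphisms of Polish groups, and it shows that coloring isosceles triangles is strictly harder, already in the plane.

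We answer the question in all dimensions, for isosceles triangles as well, and without the inaccessible cardinal. Following \cite{z:equilateral}, a ternary hypergraph on $\R^d$ is \emph{2-irreflexive} if no triple with exactly two distinct entries is a limit of hyperedges. The triangles similar to any given one form such a hypergraph.

\begin{theorem}
\label{main}
If ZF is consistent, then so is ZF+DC together with the following statements:
\begin{enumerate}
\item there is no Vitali set;
\item for every $d\geq 1$, the hypergraph of isosceles triangles in $\R^d$ has countable chromatic number;
\item every 2-irreflexive algebraic hypergraph of arity three on a Euclidean space has countable chromatic number.
\end{enumerate}
\end{theorem}

\noindent The proof develops the dimension argument of \cite[Theorem 2.6]{z:krull}. There, the smallest closed set containing a point is computed in various models. It can shrink only as many times as the Krull dimension allows, so the point is independent of at least one among sufficiently many independent models. We use a chain of $\omega_1$ fields in place of the models. A tuple in $\R^m$ depends on at most $m$ steps of the chain. In the absence of a Vitali set, infinitely many tuples from a single step have to share a color, and their pairs may depend on infinitely many steps in total. Theorem~\ref{tame} shows that the dimension bound survives in a weaker form: if the steps are sorted into finitely many classes, then after thinning, the pairs depend on boundedly many classes. Any remaining class can serve as the color.

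Section~\ref{examplesection} shows that Theorem~\ref{main} does not extend to all algebraic hypergraphs which ZFC proves to be countably chromatic, a class described in \cite{schmerl:avoidable}. The example has arity ten, and we leave the following open.

\begin{question}
Is there an algebraic hypergraph of arity three whose countable chromatic number is provable in ZFC and implies in ZF+DC that there is a Vitali set?
\end{question}

\noindent Set theoretic notation follows \cite{jech}. An isosceles triangle is a set of three distinct points $x,y,z$, possibly collinear, with $|z-x|=|z-y|$. A hypergraph of fixed arity is algebraic if its hyperedges are the sets of distinct points which in some order satisfy a given real polynomial equation. Its chromatic number is countable if some map to $\omega$ is nonconstant on every hyperedge. A \emph{box} is a product of open intervals with rational or infinite endpoints. A \emph{Nash function} is an analytic semialgebraic function. It is \emph{parameter-free} if it is definable without parameters in the real field. The relation $E_0$ is eventual equality on $2^\omega$.

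\section{An example}
\label{examplesection}

The last section of \cite{z:vitali} contains algebraic hypergraphs whose colorings have strong consequences in ZF. The point of the example below is that its coloring exists in ZFC. It is not used later.

Identify the unit circle in $\R^2$ with $\mathbb{T}=\R/\mathbb{Z}$, and write $\|\cdot\|$ for the distance from zero in $\mathbb{T}$. A \emph{Bohr set} is a set $\{n\in\mathbb{Z}\colon\|n\alpha\|<\varepsilon$ for all $\alpha\in S\}$ with $S\subset\mathbb{T}$ finite and $\varepsilon>0$. Bohr sets have bounded gaps. Bogolyubov's theorem (see \cite{folner}) says that if $D\subset\mathbb{Z}$ has positive upper density, then $D+D-D-D$ contains a Bohr set.

\begin{example}
Let $\Delta$ be the algebraic hypergraph of all sets of ten distinct points of $\mathbb{T}$ satisfying $\sum_{j=1}^4(x_j-y_j)=5(x_0-y_0)$. In ZFC, its chromatic number is countable. In ZF+DC, if its chromatic number is countable then there is a Vitali set.
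\end{example}

\begin{proof}
Fix a Hamel basis containing $1$. Write each point of $\mathbb{T}$ as $q+\sum_iq_ib_i$, where $q\in\mathbb{Q}/\mathbb{Z}$, the $q_i$ are nonzero rationals, and the $b_i\neq 1$ are distinct basis elements. Color the point by $q$, the $q_i$, and disjoint rational intervals around the $b_i$. In a monochromatic hyperedge, some $b_i$ occurs in $x_0$ and not in $y_0$. Its coefficient is $5q_i$ on the right side of the equation and has absolute value at most $4|q_i|$ on the left, a contradiction.

Now let $c$ be any $\Delta$-coloring and let $\theta$ be irrational. Let $D_i$ be the set of integers $n\neq 0$ such that $c(x)=c(x+n\theta)=i$ for infinitely many $x$. Then $D_i=-D_i$, and $D_i$ contains no solution of $n_1+\dots+n_4=5n_0$, since the five witnessing pairs could be chosen disjoint. By Bogolyubov's theorem, each $D_i$ has density zero or misses a Bohr set, given say by $S_i$ and $\varepsilon_i$. Choose nonzero integers $n_k$ recursively so that $\|n_{k+1}\theta\|<\|n_k\theta\|/3$ and for all $i\leq k$:
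\begin{itemize}
\item if $D_i$ has density zero, then $n_k+s\notin D_i$ for every combination $s$ of the earlier terms with coefficients $0,\pm1$;
\item otherwise, $\|n_k\alpha\|<2^{-k-1}\varepsilon_i$ for all $\alpha\in S_i$.
\end{itemize}
At each step only a set of density zero is removed from a Bohr set, so the choice is possible. No combination of the $n_k$ for $k\geq i$ with coefficients $0,\pm 1$ belongs to $D_i$.

The map $f(y)=\sum_ky(k)n_k\theta$ is an injection of $2^\omega$ into $\mathbb{T}$. Only countably many $x$ satisfy $c(x)=c(x+n\theta)=i$ for some $i$ and some nonzero $n\notin D_i$. So, in all but countably many $E_0$-classes, $c\circ f$ attains each value $i$ at most $2^i$ times. From such a class select the lexicographically first point with the least value, and use DC on the other classes. This is an $E_0$-transversal. It gives a Vitali set, since the Vitali relation Borel embeds into $E_0$ \cite{djk}.
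\end{proof}

\section{Cubes}

Sections 3--5 take place in ZFC. They concern the combinatorial objects which will later serve as forcing conditions. Fix a countable ordinal $\delta>0$.

\begin{definition}
A \emph{cube} is the space $2^\omega$ with an assignment of a \emph{type} $\xi<\delta$ to each \emph{position} $n\in\omega$, in which each type occurs infinitely often. A \emph{segment} is a binary function on a finite interval of positions. It is a \emph{word} if the interval is initial. A \emph{tail} is a binary function on a final interval. Two segments or tails with the same domain are \emph{$\xi$-equivalent}, written $\sim_\xi$, if they agree at all positions of type less than $\xi$.
\end{definition}

\noindent Concatenation is written as juxtaposition, for sets of segments as well. Write $a^{[\xi]}$ for the result of replacing all entries of $a$ at positions of type $\geq\xi$ by zeros.

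\begin{definition}
A \emph{block} is a pair $\langle a^0,a^1\rangle$ of distinct segments with the same domain. Its type is the least type of a position at which they differ. A \emph{subcube} is given by a word $w$ followed by blocks $\langle a_n^0,a_n^1\rangle$ on consecutive intervals, with each type $\xi<\delta$ occurring infinitely often. Its \emph{words} are the words $wa_0^{i_0}\dots a_{n-1}^{i_{n-1}}$, and its \emph{points} are their limits.
\end{definition}

\noindent A subcube is itself a cube, whose positions are its blocks. This identification preserves the relations $\sim_\xi$, and subcubes of subcubes are subcubes. A \emph{cone} is the subcube of all points extending a given word. The next proposition is a variation of the familiar argument which finds Hilbert cubes in sets of positive density.

\begin{proposition}
\label{density}
Let $0<\eta\leq\delta$. Let $L$ be an infinite set of positions such that for each $\xi<\eta$, all but finitely many of them have type $\geq\xi$. Let $\varepsilon>0$, and let $A_n\subset 2^n$ have size at least $\varepsilon 2^n$ for $n\in L$. There is a subcube in which every block of type $<\eta$ has the following properties:
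\begin{enumerate}
\item the last two positions $n_0<n_1$ at which its segments differ are in $L$, and the two segments have entries $1,0$ and $0,1$ there;
\item every point $y$ of the subcube has $y\restriction n_0\in A_{n_0}$, and if $y(n_0)=0$ then also $y\restriction n_1\in A_{n_1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a nonprincipal ultrafilter $\mathcal{U}$ containing $L$. For a nonempty set $U$ of words of equal length, let $B_n(U)$ be the set of tails $y$ such that $uy\restriction n\in A_n$ for all $u\in U$. Let $\nu(U)$ be the $\mathcal{U}$-limit of the coin-tossing measures of the sets $B_n(U)$, and call $U$ \emph{positive} if $\nu(U)>0$. The singleton of the empty word is positive, and so is every nonempty subset of a positive set. Write $a+n$ for $a$ with its $n$-th entry switched.

\begin{claim}
Let $U$ be positive and let $J\subset\omega$ be infinite. There are $n_0<n_1$ in $J$ and a segment $a$ with $a(n_0)=a(n_1)=0$ such that $U\{a+n_0,a+n_1\}$ is positive. If $J\in\mathcal{U}$, one can also arrange that $ua\restriction n_i\in A_{n_i}$ for all $u\in U$ and $i\in 2$.
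\end{claim}

\begin{proof}
The function $b\mapsto\nu(Ub)$ is a bounded martingale. So there is $c\in(0,1)$ such that the set $Z$ of tails along which it converges to a number greater than $c$ has positive measure. By the Lebesgue density theorem, after replacing $U$ by some $Ub$ we may assume that $\nu(U)>c$ and that $Z$ has measure greater than $1-c/4$.

For large $n\in J$ consider the event ``$y(n)=0$ and $y+n\in Z$''. If $J\in\mathcal{U}$, intersect it with $B_n(U)$, which is independent of $y(n)$. Infinitely many of these events have measure at least $c/4$, so some $y$ belongs to more than $1/c$ of them. If $a$ is a long initial segment of $y$, then $\nu(U(a+n))>c$ for more than $1/c$ of the corresponding $n$. As $B_l(U_0\cup U_1)=B_l(U_0)\cap B_l(U_1)$ for all $l$, two of the sets $U(a+n)$ have positive union.
\end{proof}

\noindent Build the subcube block by block, keeping the set $U$ of its longest words positive. Suppose that a block of type $\xi$ is due. The claim applied to the positions of type $\xi$ gives a block $\langle b^0,b^1\rangle$ of type $\xi$ with $U\{b^0,b^1\}$ positive. If $\xi\geq\eta$, use this block. Otherwise apply the claim again, to $U\{b^0,b^1\}$ and the positions in $L$ of type $\geq\xi$, and use $\langle b^0(a+n_0),b^1(a+n_1)\rangle$.
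\end{proof}

\section{Dimension on cubes}

In the intended example of the following definition, words stand for $m$-tuples of reals. The number $\rho_\beta(X)$ is the transcendence degree of $X$ over the $\beta$-th field in a chain of real closed fields. Equivalently, it is the Krull dimension of the smallest algebraic set over that field containing the tuple $X$.

\begin{definition}
A \emph{rank system} on a cube assigns a natural number $\rho_\beta(X)$ to each $\beta<\omega_1$ and each set $X$ of words of equal length. Writing $\rho_\beta(X/Y)=\rho_\beta(X\cup Y)-\rho_\beta(Y)$, it is required that
\begin{enumerate}
\item $\rho_\beta(\emptyset)=0$, and the ranks of singletons are bounded by a number $m$;
\item $\rho_\beta(X/Y)$ is nonnegative, and it does not increase when $Y$ or $\beta$ increases;
\item $\rho_\beta(Xa)=\rho_\beta(X)$ for every segment $a$.
\end{enumerate}
Put $\Lambda(X/Y)=\{\beta\colon\rho_{\beta+1}(X/Y)<\rho_\beta(X/Y)\}$ and $\Lambda(X)=\Lambda(X/\emptyset)$. For a subcube $q$, let $\Lambda(q)$ be the union of the sets $\Lambda(\{u,v\})$ over all words $u,v$ of $q$ of equal length.
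\end{definition}

\noindent Braces around singletons are omitted. The sets $\Lambda(X)$ are finite, and (1) and (2) give the basic dimension count
\[
\Lambda(X\cup Y)=\Lambda(Y)\cup\Lambda(X/Y),\qquad |\Lambda(u/Y)|\leq m.
\]

\begin{definition}
A subcube is \emph{$h$-tame} if for every map $\chi$ from $\omega_1$ to a finite set, each of its subcubes has a further subcube $q$ such that $\chi$ attains at most $h$ values on $\Lambda(q)$.
\end{definition}

\begin{theorem}
\label{tame}
Every rank system has an $h$-tame subcube for some $h\in\omega$.
\end{theorem}

\begin{proof}
Call the system \emph{$\eta$-invariant} if $\rho_\beta(u/v)=0$ for all $\beta$ whenever $u\sim_\eta v$. In that case, replacing a word by an $\eta$-equivalent one changes no ranks. Every system is $\delta$-invariant. We prove the theorem for all $\eta$-invariant systems by induction on $\eta\leq\delta$. If $\eta=0$, all pairs have the ranks of the empty word, and the whole cube is $m$-tame. Suppose that $\eta>0$.

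For a subcube $q$, let $\sigma_q(\beta)$ be the least natural number $j$ for which there are $\xi<\eta$ and a constant $K$ such that
\[
\rho_\beta(X)\leq j|X|+K\quad\text{for all sets $X$ of pairwise $\xi$-equivalent words of $q$.}
\]
The function $\sigma_q$ is nonincreasing and bounded by $m$, and it can only decrease when $q$ shrinks. Such functions are determined by the finitely many ordinals at which they first reach each value or less, so their pointwise order is well-founded. Passing to a subcube, assume that $\sigma_q$ is the same function $\sigma$ for all subcubes $q$. The set $E=\{\beta\colon\sigma(\beta+1)<\sigma(\beta)\}$ has at most $m$ elements.

\begin{claim}
\label{root}
There are $\zeta<\eta$, a word $w$, and a set $S$ of words of the same length as $w$, such that $\rho_\beta(wa/Sa')\leq\sigma(\beta)$ for all $\beta$ and all segments $a\sim_\zeta a'$.
\end{claim}

\begin{proof}
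Let $\beta_0,\dots,\beta_k$ be the first ordinals at which $\sigma$ attains its values. Let $\zeta<\eta$ witness the definition of $\sigma(\beta_i)$ for the whole cube and all $i\leq k$. Consider tuples $\langle X_0,\dots,X_k\rangle$ of subsets of a single $\zeta$-equivalence class of words. The integers $\sum_i(\rho_{\beta_i}(X_i)-\sigma(\beta_i)|X_i|)$ are bounded above. Choose a tuple attaining the maximum, let $S$ be its union, and let $w$ be a word in its class.

The tuple of sets $X_ia'$ also attains the maximum, and $wa$ is in its class. Adding $wa$ to $X_ia'$ cannot increase the sum, so $\rho_{\beta_i}(wa/X_ia')\leq\sigma(\beta_i)$. The claim follows from monotonicity.
\end{proof}

\noindent For a word $u=wa$ write $S(u)=Sa^{[\zeta]}$. The formula $\rho^*_\beta(X)=\rho_\beta(\bigcup_{u\in X}S(u))$ defines a $\zeta$-invariant rank system on the cone above $w$. Write $\Lambda^*$ for its associated sets. By the induction hypothesis, the cone has a subcube $q_0$ which is $h^*$-tame for $\rho^*$. We show that $q_0$ is $(h^*+3m)$-tame for $\rho$. Let $\chi$ and a subcube of $q_0$ be given. Thin that subcube to $q_1$ so that $\chi$ has at most $h^*$ values on $\Lambda^*(q_1)$.

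Let $l$ be the length of some word of $q_1$, and write $2^l$ for the set of all words of that length in the ambient cube. Call a block $\langle a^0,a^1\rangle$ of the cube $q_1$, starting at $l$, \emph{generic} if
\[
\rho_{\beta+1}(ua^1/2^la^0)\geq\sigma(\beta+1)
\]
for all $\beta\in\Lambda(2^l)$ and all words $u$ of $q_1$ of length $l$.

\begin{claim}
For each such $l$ and each $\xi<\eta$, there is a generic block of type $\geq\xi$ starting at $l$.
\end{claim}

\begin{proof}
Suppose not, and work in the coordinates of the part of $q_1$ beyond $l$. For every initial segment $a$ with $a\neq a^{[\xi]}$, some pair $u,\beta$ witnesses that $\langle a^{[\xi]},a\rangle$ is not generic. There are finitely many such pairs, and the proportion of segments of length $n$ with $a=a^{[\xi]}$ tends to zero. So there are a single pair $u,\beta$, a set $L$, and sets $A_n$ as in Proposition~\ref{density}, such that $u,\beta$ is a witness for all $a\in A_n$ and $n\in L$.

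Place the subcube given by that proposition above $u$, and call the result $q$. Let $X$ be a set of pairwise $\xi$-equivalent words of $q$. After appending a common segment, all words in $X$ have the form $ua$ with $a\in A_n$, for a single $n$. They share the segment $a^{[\xi]}$. Computing ranks over $2^la^{[\xi]}$ gives
\[
\rho_{\beta+1}(X)\leq m2^l+(\sigma(\beta+1)-1)|X|.
\]
This contradicts $\sigma_q=\sigma$.
\end{proof}

\noindent Choose a nondecreasing sequence of ordinals $\xi_n\geq\zeta$ cofinal in $\eta$. Build a subcube $q_2$ of $q_1$ whose $2n$-th block is generic of type $\geq\xi_n$, using the odd blocks to realize all types. If a word $u$ of $q_2$ has length $l$ and is followed by an even block $\langle a^0,a^1\rangle$, put $N(u)=\Lambda(ua^1/2^la^0)$. This set has at most $m$ elements.

\begin{claim}
\label{step}
In this situation, suppose that $u=wb$ and that $Y\subset 2^l$ contains $Sb'$ for some $b'\sim_\zeta b$. Then $\Lambda(Ya^0\cup\{ua^1\})\subset\Lambda(Y)\cup E\cup N(u)$.
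\end{claim}

\begin{proof}
Let $\beta$ belong to the left side. Then $\beta\in\Lambda(2^la^0\cup\{ua^1\})=\Lambda(2^l)\cup N(u)$, so assume that $\beta\in\Lambda(2^l)\setminus E$. Claim~\ref{root} and genericity give
\[
\sigma(\beta)\geq\rho_\beta(ua^1/Ya^0)\geq\rho_{\beta+1}(ua^1/Ya^0)\geq\rho_{\beta+1}(ua^1/2^la^0)\geq\sigma(\beta+1).
\]
The two ends are equal. Thus $\beta\notin\Lambda(ua^1/Ya^0)$, and so $\beta\in\Lambda(Ya^0)=\Lambda(Y)$.
\end{proof}

\noindent There are finitely many possible sets $\chi[N(u)]$. So one of them, say $T$, occurs for a fixed positive proportion of the words $u$ at infinitely many even positions of $q_2$. Apply Proposition~\ref{density} in the cube $q_2$ to these sets of words, obtaining a subcube $q_3$. It remains to check that
\[
\chi[\Lambda(q_3)]\subset\chi[\Lambda^*(q_1)]\cup\chi[E]\cup T\cup\chi[\Lambda(w)].
\]

Let $v,v'$ be words of $q_3$ of equal length. By $\eta$-invariance, we may assume that they agree on all blocks of $q_3$ of type $\geq\eta$. If $v=v'$, then $\Lambda(\{v,v'\})=\Lambda(w)$. Otherwise, look at the last block of $q_3$ on which they differ. After deleting a common final segment and possibly switching the two words,
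\[
v=ua^1cb^0,\qquad v'=u'a^0cb^1.
\]
Here $\langle a^0,a^1\rangle$ and $\langle b^0,b^1\rangle$ are even blocks of $q_2$, and $\chi[N(u)]=\chi[N(u'a^0c)]=T$. Put $B=S(u)\cup S(u')$ and $Y=Ba^0c\cup\{ua^1c\}$. Two applications of Claim~\ref{step} give
\begin{align*}
\Lambda(\{v,v'\})&\subset\Lambda(Yb^0\cup\{v'\})\subset\Lambda(Y)\cup E\cup N(u'a^0c),\\
\Lambda(Y)&=\Lambda(Ba^0\cup\{ua^1\})\subset\Lambda(B)\cup E\cup N(u).
\end{align*}
Since $\Lambda(B)=\Lambda^*(\{u,u'\})\subset\Lambda^*(q_1)$, the proof is complete.
\end{proof}

\section{Triples}

Theorem~\ref{tame} will control triangles whose vertices appear at different steps of the chain. This section deals with triangles which appear all at once.

A \emph{ladder} for a function $\Phi$ is a sequence of pairs $\langle a_i,b_i\rangle$ such that $\Phi(a_i,b_j)=0$ for $i<j$ and $\Phi(a_i,b_i)\neq 0$ for all $i$. For a Nash function on a product of two boxes, ladders have bounded length. Otherwise an ultrapower of $\R$ would contain an infinite ladder, and the sets $\{b\colon\Phi(a_i,b)=0$ for all $i<j\}$ would strictly decrease with $j$. This is impossible, as the ring of Nash functions on a box over any real closed field is Noetherian \cite[Theorem 8.7.18]{bcr}. Model theorists know this property as equationality.

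\begin{proposition}
\label{triples}
Let $f$ be a continuous map from a cube to a box $O\subset\R^d$.
\begin{enumerate}
\item Let $\Psi$ be a Nash function on $O^3$ such that $\Psi(s,t,s)\neq 0$ and $\Psi(s,t,t)\neq 0$ whenever $s\neq t$. There is a subcube on whose $f$-image $\Psi(s,t,z)\neq 0$ holds whenever $s\neq t$.
\item Let $D\subset(\R^d)^3$ be a closed set containing no triple with exactly two distinct entries. There is a subcube whose $f$-image contains no triple from $D$ with three distinct entries.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta\leq\delta$ be least such that on some cone, $f$ is constant on $\eta$-equivalence classes. Work in that cone. If $\eta=0$ there is nothing to prove, so let $\eta>0$.

An \emph{equation} is a relation $G(y,y')$, on tails starting at a fixed position, of the form $\Phi(g(y),g(y'))=0$ with $\Phi$ Nash on a box and $g$ continuous. Write $G^{ab}$ for the equation $G(ay,by')$. Call $G$ \emph{$\xi$-full} if it holds whenever $y\sim_\xi y'$. Call it \emph{thin} if no $G^{cc}$ is $\xi$-full for any $\xi<\eta$. Both properties pass from $G$ to $G^{cc}$.

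\begin{claim}
\label{thin}
Given $k$ thin equations, $\xi<\eta$, and $N\in\omega$, there are pairwise $\xi$-equivalent segments $a_i$ for $i<N$ such that $G^{a_ia_j}$ is empty for each given equation $G$ and all $i<j$.
\end{claim}

\begin{proof}
For fixed $k$, the case $N=2$ implies the general case. Indeed, obtain $c_i,c'_i$ by applying it above $c'_0\dots c'_{i-1}$, and let $a_i$ be $c'_0\dots c'_{N-1}$ with $c'_i$ replaced by $c_i$.

Now proceed by induction on $k$, the case $k=0$ being trivial. Let $G$ be one more thin equation, let $N$ exceed the lengths of its ladders, and let the segments $a_i$ work for the previous equations. Since $G$ is thin and closed, one can successively find $b_i\sim_\xi b'_i$ such that $G$ fails for all pairs extending $a_ib_0\dots b_{i-1}b_i$ and $a_ib_0\dots b_{i-1}b'_i$. Let $y_i$ be $a_ib_0\dots b_{N-1}$ followed by zeros, and obtain $y'_i$ from it by replacing $b_i$ with $b'_i$. These tails are all $\xi$-equivalent, and every $G(y_i,y'_i)$ fails. They do not form a ladder, so $G(y_i,y'_j)$ fails for some $i<j$. Long initial segments of $y_i$ and $y'_j$ settle the case $N=2$.
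\end{proof}

\noindent For (1), replace $\Psi$ with $\Psi(s,t,z)\Psi(t,s,z)$ to make it symmetric in the first two variables. For words $u,v$ of equal length, let $G_{u,v}(y,y')$ be the equation
\[
\Psi(f(uy),f(uy'),f(vy))=0.
\]
Each $G_{u,u}$ is thin by the minimality of $\eta$. We build the subcube block by block, keeping $G_{u,v}$ thin for all $u,v$ in the set $U$ of its longest words.

Suppose that a block of type $\zeta$ is due. Take a large number of segments $a_i$, any two of which form a block of type $\zeta$. If $\zeta<\eta$, arrange also that all $G_{u,v}^{a_ia_j}$ with $i\neq j$ are empty. To do so, apply Claim~\ref{thin} to the equations $G_{u,v}$ and their transposes, and then extend the resulting segments. After appending a common segment, there is $\xi<\eta$ such that each $G_{ua_i,va_j}$ is either thin or $\xi$-full.

We claim that for some $i<j$, all equations $G_{ua_i,va_j}$ and $G_{ua_j,va_i}$ are thin. If not, Ramsey's theorem gives $u,v\in U$ and a large set of indices on which, possibly after reversing their order, $G_{ua_i,va_j}$ is $\xi$-full for all $i<j$. The equations $G_{ua_i,va_i}$ are thin, so by Claim~\ref{thin} they all fail at a single pair $y\sim_\xi y'$. Then the pairs $\langle f(ua_iy),f(ua_iy')\rangle$ and the points $f(va_iy)$ form a ladder for $\Psi$. This is impossible if the number of segments was large enough.

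Use such a pair $\langle a_i,a_j\rangle$, extended by a long string of zeros, as the next block $\langle a^0,a^1\rangle$. If $\zeta<\eta$, continuity then ensures that
\[
\Psi(f(ua^0y),f(ua^1y'),f(va^ky''))\neq 0
\]
for all $u,v\in U$, $k\in 2$, and all tails $y,y',y''$. To see that the resulting subcube works, take two of its points with distinct images. Without changing the images, make them agree on all blocks of type $\geq\eta$. The displayed inequality at the first block where they differ gives the conclusion.

For (2), again build the subcube block by block. When a block of type $\zeta<\eta$ is due, apply Claim~\ref{thin} to the thin equations $|f(uy)-f(uy')|^2=0$ for $u\in U$. This yields a block $\langle a^0,a^1\rangle$ of type $\zeta$ such that the cones above $ua^0$ and $ua^1$ have disjoint images. Append so many zeros that, for each $u\in U$, no triple from the union of these two images which meets both of them is in $D$. Given three points of the subcube with distinct images, make them agree on all blocks of type $\geq\eta$, and consider the first block on which they do not all agree.
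\end{proof}

\section{The model}

The forcing is a variation of the countable support product of $E_0$-forcings. Zapletal \cite{z:bpi} used that product to obtain the Boolean prime ideal theorem without a Vitali set. In the version below, a single flip may act on several coordinates at once. This is what allows a block to end with positions of high type, as in Proposition~\ref{density}. Assume that the ground model $V$ satisfies $V=L$.

\begin{definition}
A condition in $P$ is a set $p\subset 2^{\delta_p\times\omega}$, where $0<\delta_p<\omega_1$, of the form $\{x_p+\sum_{n\in s}e_n\colon s\subset\omega\}$, with addition modulo $2$. The \emph{flips} $e_n$ are pairwise disjoint nonempty finite subsets of $\delta_p\times\omega$. The type of a flip is the least $\xi$ such that it meets $\{\xi\}\times\omega$, and each $\xi<\delta_p$ must be the type of infinitely many flips. Put $q\leq p$ if $\delta_q\geq\delta_p$ and every point of $q$ restricts to a point of $p$.
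\end{definition}

\noindent A base point and an enumeration of the flips turn $p$ into a cube. Its subcubes are stronger conditions. Write $p_u$ for the cone above a word $u$. Conditions and continuous functions are reinterpreted in extensions, and restrictions of points to $\delta_p\times\omega$ are suppressed.

A generic filter $G$ determines a point $x_G\in 2^{\omega_1\times\omega}$. We have $G=\{p\colon x_G\in p\}$, because densely many conditions are either below $p$ or disjoint from it. Translation by any finite subset of $\omega_1\times\omega$ is an automorphism of $P$. So all points in the set $C$ of finite modifications of $x_G$ are generic, and they give the same extension and the same set $C$. Call a set \emph{invariant} if it is definable in $V[G]$ from $C$ and ordinals. The invariant sets include all sets in $V$, and they have a well-ordering definable from $C$.

The following \emph{fusion} will be used repeatedly. Given $p$ and open dense sets $D_n$, there is $q\leq p$ with flips $e_n$ such that $q_u\in D_n$ for all $u\in 2^n$. Moreover, $D_n$ may be chosen after $e_0,\dots,e_{n-1}$ are known. To see this, build $p=p_0\geq p_1\geq\dots$ so that $e_0,\dots,e_{n-1}$ are flips of $p_n$. These flips split $p_n$ into $2^n$ translates of one condition. Strengthen the translates into $D_n$ one at a time, copying each strengthening to all the others. Let $p_{n+1}$ be the union of the results, and let $e_n$ be another of its flips, of a type prescribed by bookkeeping. By compactness, some point of $2^{\sup_n\delta_{p_n}\times\omega}$ lies in all the conditions $p_n$. This point and the flips $e_n$ define $q$.

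\begin{proposition}
\label{basic}
In $V[G]$:
\begin{enumerate}
\item for every $g\colon\omega\to V$ there is a sequence $\langle Z_n\rangle\in V$ with $g(n)\in Z_n$ and $|Z_n|\leq 2^n$;
\item every point of $\R^m$ equals $f(x_G)$ for some $p\in G$ and some continuous $f\colon p\to\R^m$ in $V$;
\item every invariant function $g\colon\omega\to\omega$ is in $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use fusion so that $q_u$ for $u\in 2^n$ decides $g(n)$, or decides the point to within $2^{-n}$. In (3), the conditions $q_u$ for $u\in 2^n$ are finite translates of each other, so they decide $g(n)$ in the same way.
\end{proof}

\noindent In particular, $\omega_1$ is preserved, and every function in $\omega^\omega$ is bounded by one in $V$. Let $W$ be the class of sets hereditarily definable in $V[G]$ from $C$, reals, and ordinals. It contains all reals of $V[G]$.

\begin{theorem}
\label{novitali}
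$W$ is a model of ZF+DC with no Vitali set.
\end{theorem}

\begin{proof}
By Proposition~\ref{basic}(1), every $\omega$-sequence of ordinals is definable from a real and an ordinal. So the ZF model $W$ is closed under $\omega$-sequences in $V[G]$, and it satisfies DC.

The map $y\mapsto\sum_ny(n)3^{-n}$ is injective and sends $E_0$-classes into cosets of $\mathbb{Q}$. A Vitali set gives an enumeration of each coset, and therefore an $E_0$-transversal $T$. If $T\in W$, then $T$ is definable from $C$, ordinals, and $x_G\restriction\delta\times\omega$ for some $\delta<\omega_1$. After a finite change of the $\delta$-th column of $x_G$, this column belongs to $T$. Some $p\in G$ with $\delta_p>\delta$ forces that the column belongs to the set so defined. Let $e$ be a flip of $p$ of type $\delta$. The point $x_G+e$ is generic, belongs to $p$, and gives the same set $T$. Its $\delta$-th column is a second point of $T$ in the same $E_0$-class, a contradiction.
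\end{proof}

From now on, work in $V[G]$. For $p\in P$ and a continuous function $f\in V$ on $p$, put $A(p,f)=\{f(x)\colon x\in C,\ x\in p\}$. This set is countable and invariant. Enumerate in $V$, in type $\omega_1$, all such pairs $p,f$ with $f$ real-valued. Let $F_\alpha$ be the field of reals algebraic over the union of the first $\alpha$ sets $A(p,f)$. Then $\langle F_\alpha\colon\alpha<\omega_1\rangle$ is an invariant continuous chain of countable real closed fields with union $\R$, and $F_0$ consists of the real algebraic numbers.

The \emph{level} $\lev(t)$ of a tuple $t\notin F_0^m$ is the ordinal $\alpha$ with $t\in F_{\alpha+1}^m\setminus F_\alpha^m$. For any finite tuple $t$, put
\[
\Lambda(t)=\{\beta\colon\trd(t/F_{\beta+1})<\trd(t/F_\beta)\}.
\]
This set contains no ordinal above the level of $t$, and it can only grow when coordinates are added to $t$.

\begin{proposition}
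\label{pieces}
Let $t\in\R^m$, and let $\langle\chi_n\colon n\in\omega\rangle\in V$ be a sequence of maps from $\omega_1$ to finite sets. There is $h\in\omega$ such that for every $n$, the tuple $t$ belongs to an invariant set $A$ for which $\chi_n$ has at most $h$ values on $\bigcup_{s,s'\in A}\Lambda(s,s')$.
\end{proposition}

\begin{proof}
Write $t=f(x_G)$ as in Proposition~\ref{basic}(2), and argue in $V$ below an arbitrary condition on which $f$ is defined. At stage $n$ of a fusion, decide the function
\[
\langle X,\beta\rangle\mapsto\trd\Big(\Big\{f\Big(x_G+\sum_{j<n}u(j)e_j\Big)\colon u\in X\Big\}\Big/F_\beta\Big),\qquad X\subset 2^n.
\]
This is possible because the function is nonincreasing in $\beta$, hence determined by finitely many ordinals. Let $q$ be the result, and let $\rho_\beta(X)$ be the value forced by $q_{0^n}$.

The chain of fields is the same for all points of $C$. Therefore, whenever a point of $C$ lies in $q$ and has tail $y$ beyond position $n$, the number $\rho_\beta(X)$ is the transcendence degree of $f[Xy]$ over $F_\beta$. It follows that $\rho$ is a rank system on the cube $q$. By Theorem~\ref{tame}, it has an $h$-tame subcube.

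Inside this subcube, build a subcube $q'$ block by block. Before choosing the $n$-th block, go through the $2^n$ words built so far. Thin their common continuation so that above each of them, $\chi_n$ has at most $h$ values on the set $\Lambda$ of the resulting subcube. In the end, $\chi_n$ has at most $h$ values on $\Lambda(q'_u)$ for all $u\in 2^n$.

By density, $G$ contains such a condition $q'$. Given $n$, choose $u\in 2^n$ with $x_G\in q'_u$, and let $A=A(q'_u,f)$. Any two points of $C$ in $q'_u$ have the form $vy$ and $v'y$ for words $v,v'$ of $q'_u$. Then $\Lambda(f(vy),f(v'y))=\Lambda(\{v,v'\})$, so $A$ works.
\end{proof}

\begin{proposition}
\label{selection}
Let $\langle\mathcal{A}_n\colon n\in\omega\rangle$ be an invariant sequence of families of invariant subsets of $\R^m$, each family containing the empty set. Let $T$ be a countable set such that every $t\in T$ is in $\bigcup\mathcal{A}_n$ for all but finitely many $n$. Then some invariant sequence of sets $A_n\in\mathcal{A}_n$ covers $T$.
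\end{proposition}

\begin{proof}
Index the invariant subsets of $\R^m$ by ordinals in an invariant way, and let $T=\{t_j\colon j\in\omega\}$. There is a sequence in $V$ of disjoint intervals $I_j$ of length $2^j$ such that $t_j\in\bigcup\mathcal{A}_n$ for all $n\in I_j$. Let $g(j)$ assign to each $n\in I_j$ an index of a set in $\mathcal{A}_n$ containing $t_j$. By Proposition~\ref{basic}(1), there is a sequence $\langle g_n\rangle\in V$ such that each $g(j)$ equals $g_n$ for some $n\in I_j$. Let $A_n$ be the set with index $g_n(n)$ if this is defined and belongs to $\mathcal{A}_n$, and the empty set otherwise.
\end{proof}

\noindent The next proposition contains everything that the final section needs to know about the forcing.

\begin{proposition}
\label{aux}
There are invariant maps to $\omega$ of the following kinds.
\begin{enumerate}
\item For each $m$, a map $c_m$ on $\R^m\setminus F_0^m$ such that if $s,s',t$ have the same color and $\lev(s)=\lev(s')\neq\lev(t)$, then $\lev(t)\notin\Lambda(s,s')$.
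\item For each $\Psi\in V$ as in Proposition~\ref{triples}(1), a map on $O\setminus F_0^d$ such that $\Psi(s,t,z)\neq 0$ whenever $s\neq t$ and $s,t,z$ have the same level and color.
\item For each $D$ coded in $V$ as in Proposition~\ref{triples}(2), a map on $\R^d\setminus F_0^d$ such that no three distinct points of the same level and color form a triple in $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), define by invariant recursion on $\alpha$ sets $A_{\alpha n}$ and numbers $\chi_n(\alpha)\leq n$. The sets $A_{\alpha n}$ for $n\in\omega$ are to cover the tuples of level $\alpha$, and
\[
\chi_n(\alpha)\neq\chi_n(\beta)\quad\text{whenever $s,s'\in A_{\alpha n}$ and $\beta\in\Lambda(s,s')\cap\alpha$.}
\]
At stage $\alpha$, the sequence $\langle\chi_n\restriction\alpha\colon n\in\omega\rangle$ is invariant, so it is in $V$ by Proposition~\ref{basic}(3). Let $\mathcal{A}_n$ consist of the invariant sets $A\subset\R^m$ such that $\chi_n$ omits some value $\leq n$ on $\alpha\cap\bigcup_{s,s'\in A}\Lambda(s,s')$. Apply Proposition~\ref{pieces} to the maps $\chi_n\restriction\alpha$ extended by zeros. It shows that each tuple is in $\bigcup\mathcal{A}_n$ for all large $n$. Take the first invariant sequence given by Proposition~\ref{selection} for the tuples of level $\alpha$, and let $\chi_n(\alpha)$ be the least omitted value.

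Color a tuple $t$ of level $\alpha$ by $\langle n,\chi_n(\alpha)\rangle$, where $n$ is least with $t\in A_{\alpha n}$. The displayed requirement proves (1) when $\lev(t)<\lev(s)$, and the other case is trivial.

For (2) and (3), the conclusions of Proposition~\ref{triples} are absolute. By density, every point of the relevant box lies in a set $A(q,f)$ for which the conclusion holds. Apply Proposition~\ref{selection} at each level, with every $\mathcal{A}_n$ equal to the family of invariant sets satisfying that conclusion. Take the first resulting sequence, and color each point by the least index of a set containing it.
\end{proof}

\section{The coloring}

As in Schmerl's work \cite{schmerl:partitions,schmerl:avoidable}, a color will describe a Nash parametrization of the point. As in \cite{z:equilateral}, it will also confine the point to a neighborhood which is small compared with its algebraic locus. For isosceles triangles, the color must in addition record a color of the parameters of that locus, for a different hypergraph.

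\begin{proposition}
\label{param}
There is an invariant assignment, to each $a\in\R^d$ of level $\alpha$, of a tuple $\hat a=\langle r,v\rangle$ and a parameter-free Nash map $\phi$ on a box containing $\hat a$, such that
\begin{enumerate}
\item $r$ is a tuple from $F_\alpha$, and $v$ is a nonempty subtuple of $a$ algebraically independent over $F_\alpha$;
\item $\phi(r,v)=a$, and the corresponding subtuple of $\phi(r',v')$ is always $v'$;
\item no nonzero vector is in the kernel of $\partial_r\phi(r,v')$ for all $v'$ in a neighborhood of $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v$ be the first subtuple of $a$ which is a transcendence basis of $F_\alpha(a)$ over $F_\alpha$. For each remaining coordinate $a_i$, let $P_i\in F_\alpha[X,Y]$ be the irreducible polynomial with $P_i(v,a_i)=0$, normalized so that its first nonzero coefficient is $1$. Let $r$ list, for all $i$, the other coefficients of $P_i$ at monomials of total degree at most $\deg P_i$. Each $a_i$ is a simple root of $P_i(v,Y)$. The implicit function theorem expresses it as a Nash function $\phi_i$ of the coefficients and of $X$. On a small box, $\phi_i$ is the unique root in a rational interval, so it is parameter-free. Take the first box and intervals which work.

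For (3), a vector in the common kernel gives polynomials $Q_i$ with $\deg Q_i\leq\deg P_i$ whose coefficient at the normalized monomial is zero. Differentiating the equation defining $\phi_i$ shows that $Q_i(v',\phi_i(r,v'))=0$ for all $v'$ near $v$. Since $F_\alpha$ is an elementary submodel of $\R$, the polynomial $P_i$ is irreducible over $\R$. It must divide $Q_i$: otherwise the ideal they generate would contain a nonzero polynomial in $X$ vanishing near $v$. So $Q_i$ is a scalar multiple of $P_i$, and the normalization gives $Q_i=0$.
\end{proof}

\begin{proposition}
\label{free}
Let $a$ have level $\alpha$, let $\hat a=\langle r,v\rangle$, and let $t$ be a tuple with $\alpha\notin\Lambda(t)$. If a Nash function on a box is definable over $F_\alpha(t)$ and vanishes at $v$, then it vanishes identically.
\end{proposition}

\begin{proof}
As $F_\alpha\subset F_\alpha(v)\subset F_{\alpha+1}$, the tuple $t$ has the same transcendence degree over $F_\alpha(v)$ as over $F_\alpha$. By additivity, $v$ is algebraically independent over $F_\alpha(t)$. So it is an interior point of every semialgebraic set over that field which contains it. The function vanishes near $v$, and hence everywhere.
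\end{proof}

\noindent The following class of functions is closed under the passage from points to parameters.

\begin{definition}
A \emph{bisector function} on a box $O$ is a parameter-free Nash function $\Psi$ on $O^3$ such that $\Psi(x,x,z)=0$ for all $x,z$, and for each $a\in O$ there is a positive definite quadratic form $Q_a$ with
\[
\Psi(a+x,a+y,a+z)=Q_a(z-y)-Q_a(z-x)+\text{terms of order at least three.}
\]
\end{definition}

\begin{theorem}
\label{bisector}
For every bisector function $\Psi$ on a box $O$, there is an invariant countable coloring $c_\Psi$ of $O$ such that $\Psi(x,y,z)\neq 0$ whenever $x,y,z$ have the same color and $x\neq y$.
\end{theorem}

\begin{proof}
The colors will be hereditarily finite sets. They are defined by recursion on the level, for all bisector functions in all dimensions simultaneously. Points with coordinates in $F_0$, including the single point of $\R^0$, get colors used for no other point. Let $a\in O$ be any other point, with $\hat a=\langle r_0,v_0\rangle$ and $\phi$ as in Proposition~\ref{param}. Near $\hat a$, put
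\[
\Phi(r,v;r',v';s,u)=\Psi(\phi(r,v),\phi(r',v'),\phi(s,u)).
\]
At a diagonal point $\langle r,v;r,v;r,v\rangle$, the Taylor expansion of $\Phi$ in increments $\dot x,\dot y,\dot z$ starts with $\tilde Q(\dot z-\dot y)-\tilde Q(\dot z-\dot x)$. Here $\tilde Q=Q_{\phi(r,v)}\circ D\phi(r,v)$. This form is positive semidefinite, and by Proposition~\ref{param}(2) it is definite on the $v$-directions.

Consider the system $\partial_u\Phi(r,v;r',v';s,v)=0$ in the unknown $v'$. It holds whenever $\langle r',v'\rangle=\langle r,v\rangle$. Its linearization at a diagonal point says that $\dot x-\dot y$ is $\tilde Q$-orthogonal to the $v$-directions. In particular, its derivative in $v'$ is invertible there. By the implicit function theorem, there are boxes $I\ni r_0$ and $J'\supset J\ni v_0$ such that for $r,r',s\in I$ and $v\in J$, the system has exactly one solution $v'=g(r,r',s,v)$ in $J'$. The map $g$ is parameter-free Nash, and $g(r,r,s,v)=v$. Put
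\[
\Psi_v(r,r',s)=\Phi(r,v;r',g(r,r',s,v);s,v).
\]

\begin{claim}
There are finitely many rational points $v_i\in J$ such that, after shrinking $I$ around $r_0$, the sum $\Psi'=\sum_i\Psi_{v_i}$ is a bisector function on $I$.
\end{claim}

\begin{proof}
Each $\Psi_v$ vanishes when $r=r'$. To find its quadratic part at $\langle r,r,r\rangle$, substitute $\dot x=\langle\dot r,0\rangle$, $\dot z=\langle\dot s,0\rangle$, and $\dot y=\langle\dot r',\dot v'\rangle$, where $\dot v'$ solves the linearized system. Then $\dot z-\dot y$ and $\dot z-\dot x$ have the same $\tilde Q$-orthogonal projection to the $v$-directions, and the contributions of these projections cancel. What remains is
\[
\bar Q_{r,v}(\dot s-\dot r')-\bar Q_{r,v}(\dot s-\dot r),\qquad\text{where }\bar Q_{r,v}(\dot r)=\min_{\dot v}\tilde Q(\dot r,\dot v).
\]
By Proposition~\ref{param}(2), the semidefinite form $\bar Q_{r,v}$ vanishes exactly on the kernel of $\partial_r\phi(r,v)$. By Proposition~\ref{param}(3) and continuity, for $r=r_0$ finitely many of these kernels, at rational points $v_i\in J$, have zero intersection. So $\sum_i\bar Q_{r,v_i}$ is definite at $r_0$, and therefore near $r_0$.
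\end{proof}

\noindent By Taylor's theorem, there is a box $O_1$ with $a\in O_1\subset O$ on which $\Psi(x,y,x)$ and $\Psi(x,y,y)$ are nonzero for all $x\neq y$. Choose a rational point $v^*\in J$, distinct from $v_0$, with $\phi(r_0,v^*)\in O_1$. By continuity, there is a box $B\subset I\times J$ containing $\hat a$ such that $\phi[B]\subset O_1$ and
\[
\Phi(r,v^*;r',v';s,u)\neq 0,\qquad\Phi(r,v;r',v^*;s,u)\neq 0\tag{$*$}
\]
for all $\langle r,v\rangle,\langle r',v'\rangle,\langle s,u\rangle\in B$. Make all these choices first in a fixed enumeration. The color $c_\Psi(a)$ consists of
\begin{itemize}
\item a code for $\phi$, all the boxes, the points $v_i$, and $v^*$;
\item the color of $\hat a$ from Proposition~\ref{aux}(1);
\item the color of $a$ from Proposition~\ref{aux}(2) for $\Psi\restriction O_1^3$;
\item the color $c_{\Psi'}(r_0)$, which has been defined already.
\end{itemize}
The auxiliary colorings are the first ones in the well-ordering of invariant sets, so the whole recursion is invariant.

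Suppose that the theorem fails. Choose a counterexample $\Psi,x,y,z$ in which the maximum of the three levels is least. Write $\hat x=\langle r,v\rangle$, $\hat y=\langle r',v'\rangle$, and $\hat z=\langle s,u\rangle$. These tuples have the same levels as $x,y,z$, they come with the same data, and $\Phi(\hat x;\hat y;\hat z)=0$.

\medskip
\noindent\textbf{Case 1.} All three levels are equal. This contradicts Proposition~\ref{aux}(2).

\medskip
\noindent\textbf{Case 2.} $\lev(x)\neq\lev(y)$. We claim that $\lev(x)\notin\Lambda(\hat y,\hat z)$ or $\lev(y)\notin\Lambda(\hat x,\hat z)$. If $z$ has the level of $x$ or of $y$, this is Proposition~\ref{aux}(1). Otherwise, say $\lev(x)>\lev(y)$. The same proposition applied to $\hat z,\hat z,\hat x$ gives $\lev(x)\notin\Lambda(\hat z)$. As $\hat y$ is a tuple from $F_{\lev(x)}$, it follows that $\lev(x)\notin\Lambda(\hat y,\hat z)$.

By Proposition~\ref{free}, one of the functions $\Phi(r,\cdot\,;\hat y;\hat z)$ and $\Phi(\hat x;r',\cdot\,;\hat z)$ vanishes on all of $J$. This contradicts $(*)$.

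\medskip
\noindent\textbf{Case 3.} $\lev(x)=\lev(y)=\alpha\neq\lev(z)$. Proposition~\ref{aux}(1) gives $\lev(z)\notin\Lambda(\hat x,\hat y)$. By Proposition~\ref{free}, the function $\Phi(\hat x;\hat y;s,\cdot\,)$ vanishes on all of $J$. Its value and its derivative at $v$ are therefore zero, so
\[
v'=g(r,r',s,v)\quad\text{and}\quad\Psi_v(r,r',s)=0.
\]
If $r=r'$, then $v=v'$ and $x=y$. So $r\neq r'$.

Proposition~\ref{aux}(1) applied to $\hat z,\hat z,\hat x$ gives $\alpha\notin\Lambda(\hat z)$, and $r,r'$ are tuples from $F_\alpha$. By Proposition~\ref{free} again, $\Psi_w(r,r',s)=0$ for every $w\in J$. Thus $\Psi'(r,r',s)=0$. The points $r,r',s$ have the same $c_{\Psi'}$-color, so they form a counterexample with smaller levels. This contradiction completes the proof.
\end{proof}

\begin{proposition}
\label{irreflexive}
In $W$, every 2-irreflexive algebraic hypergraph $\Gamma$ of arity three on $\R^d$ has countable chromatic number.
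\end{proposition}

\begin{proof}
Choose a polynomial $\Pi$, symmetric in its three vector variables, which vanishes at three distinct points exactly when they form a hyperedge. Its coefficients lie in some $F_\gamma$. Let $\bar\Gamma\subset(\R^d)^3$ be the closure of the set of ordered hyperedges. In $V$, write the set of triples with exactly two distinct entries as a union of compact sets $K_n$. Each $K_n$ has positive distance from $\bar\Gamma$. By Proposition~\ref{basic}(1), these distances are bounded below by a sequence of positive rationals in $V$. So $\bar\Gamma$ is contained in a closed set $D$, coded in $V$, as in Proposition~\ref{triples}(2).

Using a real parameter, give the points of $F_\gamma^d$ colors used for no other point. For any other point $a$, take $\hat a=\langle r_0,v_0\rangle$ and $\phi$ as in Proposition~\ref{param}. Choose a rational $v^*\neq v_0$ with $\langle r_0,v^*\rangle$ in the domain of $\phi$. The triple $\langle\phi(r_0,v^*),a,a\rangle$ is not in $\bar\Gamma$. So there is a box $B\ni\hat a$ such that for all $\langle r,v\rangle\in B$ and $y,z\in\phi[B]$, the point $\phi(r,v^*)$ is distinct from $y,z$ and does not form a hyperedge with them. Color $a$ by the first such data $\phi,v^*,B$, by the color of $\hat a$ from Proposition~\ref{aux}(1), and by the color of $a$ from Proposition~\ref{aux}(3). This coloring is in $W$.

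Suppose that a hyperedge is monochromatic. By Proposition~\ref{aux}(3), its three levels are not all equal. Enumerate it as $x,y,z$ so that either $y,z$ share a level, or the levels are distinct and that of $x$ is the largest. In both cases $\lev(x)\notin\Lambda(\hat y,\hat z)$. Writing $\hat x=\langle r,v\rangle$, Proposition~\ref{free} gives $\Pi(\phi(r,v^*),y,z)=0$. This contradicts the choice of $B$.
\end{proof}

\noindent Theorem~\ref{main} now follows. Force with $P$ over $L$ and form the model $W$. By Theorem~\ref{novitali}, it satisfies ZF+DC and contains no Vitali set. For each $d\geq 1$, the polynomial $|z-y|^2-|z-x|^2$ is a bisector function on $\R^d$. Its coloring from Theorem~\ref{bisector} belongs to $W$ and has no monochromatic isosceles triangle. Proposition~\ref{irreflexive} is the last item of the theorem.

\end{document}
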